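\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sym}{\mathrm{sym}}

\title{A Short Proof of the Off-Centre Bound for the Symmetric Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a holomorphic newform $f$ of weight $k$, prime level $p$ and trivial nebentypus, we give a short proof of the estimate
$$L\left(\tfrac12+it,\sym^2f\right)\ll_{k,\epsilon}p^{1/2+\epsilon}(1+|t|)^{2/3+\epsilon}$$
of Dasaratharaman and Munshi. It comes from applying Cauchy--Schwarz to Shimura's integral, with a theta function whose characteristic grows with $t$.
\end{abstract}

\section{Introduction}

Fix an even integer $k\geq2$, and write $e(z)=e^{2\pi iz}$. Let $p$ be any prime and let $f(z)=\sum_{m\geq1}\lambda_f(m)m^{(k-1)/2}e(mz)$ be a normalised newform of weight $k$ for $\Gamma_0(p)$. Its coefficients are real, and $\lambda_f(m)\ll m^\epsilon$ by Deligne. For $\Re(s)>1$ put
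$$L(s,\sym^2f)=\zeta^{(p)}(2s)\sum_{n\geq1}\frac{\lambda_f(n^2)}{n^s},\qquad \zeta^{(p)}(s)=(1-p^{-s})\zeta(s).$$
This $L$-function has degree $3$ and conductor $p^2$. More precisely,
$$p^s\pi^{-3s/2}\,\Gamma\Big(\frac{s+1}2\Big)\Gamma\Big(\frac{s+k-1}2\Big)\Gamma\Big(\frac{s+k}2\Big)L(s,\sym^2f)$$
is entire of order one and is unchanged by $s\mapsto1-s$ (see \cite{Sh75,IM}). Convexity therefore bounds $L(\frac12+it,\sym^2f)$ by $p^{1/2+\epsilon}(1+|t|)^{3/4+\epsilon}$. Our aim is a simple proof of the following improvement, which is the main theorem of Dasaratharaman and Munshi \cite{DM}.

\begin{thm}\label{thm1}
For every $\epsilon>0$ and every real $t$,
$$L\left(\tfrac12+it,\sym^2f\right)\ll_{k,\epsilon}p^{1/2+\epsilon}(1+|t|)^{3/4-1/12+\epsilon}.$$
\end{thm}

The argument of \cite{DM} runs through the delta symbol, Poisson and Voronoi summation, stationary phase, Heath-Brown's quadratic large sieve and a point count. Here we use the transformation laws of $f$ and of the Jacobi theta function, and estimate two $L^2$-norms. There is no delta symbol, stationary phase, large sieve, trace formula or spectral decomposition. The only cancellation required in a character sum is that the Legendre symbol has mean zero.

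For a fixed form of full level, subconvexity in $t$ was first obtained by Li \cite{Li} in the self-dual case of degree $3$, and by Munshi \cite{Mu} without self-duality. The exponent has been lowered to $3/5$ in the first case \cite{LNQ} and to $5/8$ in the second \cite{ALM}. The exponent $2/3$ also follows from the second moment bound of \cite{DLY}. These results do not address the factor $p^{1/2+\epsilon}$. Iwaniec and Michel \cite{IM} treat the second moment in the level aspect, and Khan and Young \cite{KY} prove hybrid bounds in $t$ and the spectral parameter. Mitra \cite{Mi} has recently obtained level aspect subconvexity for certain forms of level $p^2$ with nebentypus. These last three papers all use the quadratic large sieve.

Our framework is borrowed. The integral is Shimura's \cite{Sh75}. Bounding a period by Cauchy--Schwarz after a choice of test vectors is the method of Bernstein and Reznikov \cite{BR}. The use of a short piece of the lower triangular group, under which the other vectors barely move, comes from Michel and Venkatesh \cite[\S3.6]{MV}. Blomer, Jana and Nelson \cite{BJN} combine such vectors with the Kuznetsov formula to reach the exponent $2/3$ for Rankin--Selberg $L$-functions. The work closest to ours is that of Nelson \cite{Ne} on a level aspect moment. He bounds a period of half-integral weight using a pointwise bound for $\theta$ and Parseval's identity in the cusp, as we do in Section \ref{secend}. The ingredient that we have not found elsewhere is the choice of vectors, in which the linear part of the phase $t\log v$ is placed in the characteristic of the theta function.

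\section{Tools and Outline}

Implied constants may depend on $k$ and $\epsilon$, and $\epsilon$ is small. By convexity and complex conjugation we may take $t\geq1$. By the approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK}, $L(\frac12+it,\sym^2f)$ is bounded by the absolute values of two sums of the form
$$\sum_{p\nmid r}\frac1{r^{1+2it}}\sum_n\frac{\lambda_f(n^2)}{n^{1/2+it}}W\Big(\frac{r^2n}{pt^{3/2}}\Big),\qquad y^jW^{(j)}(y)\ll_{j,R}(1+y)^{-R},$$
with $j,R\geq0$ arbitrary. Splitting the $n$-sum smoothly and summing trivially over $r$, we find
\begin{equation}\label{afe}
L\left(\tfrac12+it,\sym^2f\right)\ll(pt)^\epsilon\big(1+\sup|S(N)|\big),\qquad
S(N)=\sum_n\frac{\lambda_f(n^2)}{n^{1/2+it}}V\Big(\frac nN\Big).
\end{equation}
The supremum is over $\frac12\leq N\leq(pt^{3/2})^{1+\epsilon}$ and over smooth $V$ supported in $[1,2]$ with $V^{(j)}\ll_j1$.

\begin{thm}\label{thm2}
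For $t\geq1$ and $N\geq\frac12$,
$$S(N)\ll p^{1/2+\epsilon}\Big(t^{2/3}+\frac N{pt}\Big)+\frac{N^{1/2+\epsilon}}{t^{1/3}}.$$
\end{thm}

In the range of (\ref{afe}) the right side is $\ll(pt)^{O(\epsilon)}p^{1/2}(t^{2/3}+t^{1/2}+t^{5/12})$. So Theorem \ref{thm2} implies Theorem \ref{thm1}.

We work on $G=\SL_2(\R)$. If $g$ has bottom row $(c,d)$, put $j(g,z)=cz+d$. Square roots have argument in $(-\pi/2,\pi/2]$. For $b,x\in\R$ and $u>0$ write
$$[b,u]=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1/u&0\\0&u\end{pmatrix},\qquad
\ell_x=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
so that $[b,u]z=b+z/u^2$. Each $g$ with $d>0$ is uniquely $[b,u]\ell_x$, where $(c,d)=(ux,u)$. In these coordinates the Haar measure is $dg=u\,db\,du\,dx$. Let $\Gamma=\Gamma_0(4p)$ and $\Gamma_\infty=\{[b,1]:b\in\Z\}$.

\subsection{Outline}

Take a cusp form $\phi$ on $G$ generated by $f$, and a theta function $\Theta$. The integral of $\phi\overline\Theta([b,u])$ over $0\leq b\leq1$ is a sum of the $\lambda_f(n^2)$, weighted by a function of $v=n/u$. We arrange that this weight is $v^{-it}$ on a window $|v-1|\leq1/H$, using the factorisation
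$$v^{-it}=e^{-itv}\cdot e^{it(v-\log v)}.$$
The first factor goes into $\overline\Theta$. This costs nothing, because the trivial bound for a theta function is uniform in its characteristic. The second factor goes into $\phi$, and it has frequency only $t/H$.

Translation by $\ell_x$ moves the window of $\Theta$ by about $xt$, and changes $\phi$ by a relative amount $x(t/H)^2$. So we may also average over $0\leq x\leq X$, where
$$X\approx\min\Big(\frac1{tH},\frac{H^2}{t^2}\Big).$$
Averaging over $u\asymp N$ as well, we get $S(N)\approx\int_{\Gamma\backslash G}\phi\overline\Theta E$ for an incomplete Eisenstein series $E$. The norms of $\phi\Theta$ and $E$ are about $p^{1/2}$ and $X^{-1/2}$. The choice $H=t^{1/3}$ gives $X^{-1/2}\approx t^{2/3}$.

The three lemmas which follow are standard. We prove them in the form in which they will be used.

\subsection{Theta Functions}

For $\Im z>0$ and a real column vector $\kappa=(\alpha,\beta)^T$, let
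$$\theta(z;\kappa)=\sum_{n\in\Z}e\big(z(n-\beta)^2+2\alpha n-\alpha\beta\big).$$
For $\gamma\in\Gamma_0(4)$ with bottom row $(c,d)$ we have the classical law \cite[\S1]{Sh73}
\begin{equation}\label{mult}
\theta(\gamma z;0)=\nu(\gamma)j(\gamma,z)^{1/2}\theta(z;0),\qquad\nu(\gamma)=\Big(\frac cd\Big)\varepsilon_d^{-1}.
\end{equation}
Here $\varepsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\bmod4$, and $(\frac c\cdot)$ is the Kronecker symbol. For $4\mid c$, $c\neq0$, this symbol is a character modulo $|c|$.

\begin{lem}\label{lemtheta}
(1) For $\gamma\in\Gamma_0(4)$ we have $\theta(\gamma z;\gamma\kappa)=\nu(\gamma)j(\gamma,z)^{1/2}\theta(z;\kappa)$.

(2) For $\gamma\in\SL_2(\Z)$ and $\Im z\geq\frac14$ we have $\theta(\gamma z;\gamma\kappa)\ll|j(\gamma,z)|^{1/2}$, with an absolute constant.
\end{lem}

\textit{Proof}: (Compare \cite[\S5]{EZ}.) For $r=0,1$ let $\theta_r$ be the same sum taken over $n\in\Z+r/2$. By inspection and by Poisson summation, respectively,
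\begin{align*}
\theta_r(z+1;[1,1]\kappa)&=i^r\theta_r(z;\kappa),\\
\theta_r(-1/z;w\kappa)&=(z/2i)^{1/2}\big(\theta_0(z;\kappa)+(-1)^r\theta_1(z;\kappa)\big).
\end{align*}
The matrices $[1,1]$ and $w$ generate $\SL_2(\Z)$. Hence the substitution $(z;\kappa)\mapsto(\gamma z;\gamma\kappa)$ multiplies $(\theta_0,\theta_1)^T$ by $j(\gamma,z)^{1/2}U(\gamma)$, where $U(\gamma)$ is a unitary matrix independent of $z$ and $\kappa$. If $\Im z\geq\frac14$ then $|\theta_r(z;\kappa)|\leq\sum_ne^{-\pi(n-\beta)^2/2}\ll1$, which gives (2). The functions $\theta_0(z;0)$ and $\theta_1(z;0)$ are linearly independent. So for $\gamma\in\Gamma_0(4)$, (\ref{mult}) forces the first row of $U(\gamma)$ to be $(\nu(\gamma),0)$, which gives (1).
\qed

\subsection{Test Vectors}

The next lemma is a concrete form of the Kirillov model. Norms of functions of $v$ are taken in $L^2((0,\infty),dv)$.

\begin{lem}\label{lemvector}
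Let $A\in C_c^\infty(0,\infty)$. There are functions $A_g$ on $(0,\infty)$, for $g\in G$, and a continuous function $\phi$ on $\Gamma_0(p)\backslash G$ such that
\begin{align}
\phi([b,u]g)&=u^{-1/2}\sum_{m\geq1}\frac{\lambda_f(m)}{m^{1/4}}A_g\Big(\frac{\sqrt m}u\Big)e(mb),\label{fourier}\\
\phi(wg)&=\pm\phi([0,\sqrt p]g),\label{fricke}\\
\|A_g\|&=\|A\|,\label{unitary}\\
\|A_{\ell_x}-A\|&\ll|x|\big(\|A''\|+\|v^{-2}A\|\big).\label{move}
\end{align}
\end{lem}

\textit{Proof}: Write $(F|g)(z)=j(g,z)^{-k}F(gz)$ and $F_v(z)=v^{k-1/2}e(v^2z)$. For a Schwartz function $\mu$ on $\R$ put $\mu[F]=\int_\R F(y+i)\mu(y)\,dy$. Since
$$\mu[F_v]=v^{k-1/2}e^{-2\pi v^2}\int_\R\mu(y)e(v^2y)\,dy,$$
Fourier inversion provides a $\mu$ with $\mu[F_v]=A(v)$ for all $v>0$. Define
$$\phi(g)=\mu[f|g],\qquad A_g(v)=\mu[F_v|g].$$
We have $f|[b,u]=u^{-1/2}\sum_m\lambda_f(m)m^{-1/4}e(mb)F_{\sqrt m/u}$. After applying $g$, the sum of the absolute values of the terms grows at most polynomially on $\R+i$. So we may integrate termwise and get (\ref{fourier}). The Fricke relation $z^{-k}f(-1/z)=\pm p^{-k/2}f(z/p)$ gives (\ref{fricke}).

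From $gz-\overline{gz'}=(z-\overline{z'})/\big(j(g,z)\overline{j(g,z')}\big)$ and the gamma integral,
$$\int_0^\infty(F_v|g)(z)\overline{(F_v|g)(z')}\,dv=\frac{\Gamma(k)}2\big(-2\pi i(z-\overline{z'})\big)^{-k}.$$
The right side does not involve $g$. Hence, for every Schwartz function $\mu$, the norm of $v\mapsto\mu[F_v|g]$ is independent of $g$. This proves (\ref{unitary}).

Finally, $\partial_x(F|\ell_x)=D(F|\ell_x)$ with $D=-kz-z^2\partial_z$. Integrating by parts gives $\partial_xA_{\ell_x}(v)=\mu_1[F_v|\ell_x]$, where $\mu_1=((y+i)^2\mu)'-k(y+i)\mu$ is again a Schwartz function. So $\|\partial_xA_{\ell_x}\|$ is independent of $x$, and $\|A_{\ell_x}-A\|\leq|x|\,\|\mu[DF_v]\|$. Direct differentiation shows that
$$DF_v=-(kz+2\pi iv^2z^2)F_v=\frac i{8\pi}\Big(\partial_v^2-\frac{(k-\frac12)(k-\frac32)}{v^2}\Big)F_v.$$
Applying $\mu$ yields (\ref{move}).
\qed

\subsection{The Rankin--Selberg Bound}

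\begin{lem}\label{lemrs}
For all $M>0$ we have $\sum_{m\leq M}\lambda_f(m)^2m^{-1/2}\ll p^\epsilon M^{1/2}$.
\end{lem}

\textit{Proof}: We may assume $M\geq1$. By positivity it is enough to bound
$$\sum_m\frac{\lambda_f(m)^2}{m^{1/2}}e^{-m/M}=\frac1{2\pi i}\int_{(2)}\frac{\zeta^{(p)}(s)L(s,\sym^2f)}{\zeta^{(p)}(2s)}\Gamma(s-\tfrac12)M^{s-1/2}\,ds.$$
Move the contour to $\Re(s)=1-\epsilon/2$. On and to the right of this line, convexity gives $L(s,\sym^2f)\ll p^\epsilon|s|$. So the residue at $s=1$ and the new integral are both $O(p^\epsilon M^{1/2})$.
\qed

\section{Application of Shimura's Integral}

For bounded $t$, Theorem \ref{thm2} follows from the trivial bound $S(N)\ll N^{1/2+\epsilon}$. So let $t$ be large in terms of $k$. Put
$$H=t^{1/3},\qquad X=\eta H^{-4},\qquad\tau=iH^2,\qquad\xi=\frac t{4\pi},\qquad\kappa_0=(\xi,1)^T.$$
The constant $\eta\in(0,1]$ will be fixed in Lemma \ref{lemlocal}. Until then, implied constants do not depend on it.

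\subsection{Choice of Vectors}

Fix a smooth $\omega\geq0$ supported in $[-1,1]$ and not identically zero. Let $\phi$ be the function which Lemma \ref{lemvector} attaches to
$$A(v)=H^{1/2}\omega(H(v-1))\,e^{it(v-\log v)}.$$
On the support of $A$, the phase has first derivative $O(t/H)=O(H^2)$ and second derivative $O(H^3)$. Thus $\|A\|\ll1$ and $\|A''\|\ll H^4$, and (\ref{move}) gives
\begin{equation}\label{Aclose}
\|A_{\ell_x}-A\|\ll\eta\qquad(0\leq x\leq X).
\end{equation}

The theta function is
$$\Theta(g)=H^{1/2}j(g,\tau)^{-1/2}\theta(g\tau;g\kappa_0).$$
For $g=[b,u]\ell_x$ we have $j(g,\tau)=u(1+x\tau)$ and $g\tau=b+u^{-2}\tau/(1+x\tau)$. Also $g\kappa_0=(\xi/u+b\beta,\beta)^T$ with $\beta=u(1+x\xi)$. Substituting, we obtain
\begin{equation}\label{thetafourier}
\Theta([b,u]\ell_x)=u^{-1/2}\sum_{n\in\Z}\Phi_x\Big(\frac nu\Big)e(n^2b),
\end{equation}
where
$$\Phi_x(v)=\frac{H^{1/2}e(-\xi-x\xi^2)\,e^{itv}}{(1+ixH^2)^{1/2}}\exp\Big(-\frac{2\pi(H(v-1)-xH\xi)^2}{1+ixH^2}\Big).$$
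If $0\leq x\leq X$, then $xH^2$ and $xH\xi$ lie in $[0,\eta]$. The mean value theorem in these two parameters gives, for all real $v$ and with $y=H(v-1)$,
\begin{equation}\label{Phiclose}
\Phi_x(v)=H^{1/2}e(-\xi-x\xi^2)\,e^{itv}\big(e^{-2\pi y^2}+O(\eta e^{-y^2})\big).
\end{equation}
For $v>0$ define
$$B_x(v)=\Phi_x(v)+\Phi_x(-v),\qquad K_x(v)=A_{\ell_x}(v)\overline{B_x(v)}\,v^{it},$$
and put $Z(x)=\int_0^\infty K_x(v)\,dv$. The next lemma says that $K_x/Z(x)$ approximates a point mass at $v=1$.

\begin{lem}\label{lemlocal}
There is a choice of $\eta$, depending only on $k$, such that for large $t$ and all $0\leq x\leq X$,
$$|Z(x)|\gg1,\qquad\int_0^\infty|K_x(v)|\,|v-1|\,v^{-1/2+\epsilon}\,dv\ll H^{-1}.$$
\end{lem}

\textit{Proof}: By (\ref{Phiclose}), $B_x(v)\ll H^{1/2}e^{-H^2(v-1)^2}$ for $v>0$. Since $\|A_{\ell_x}\|\ll1$, Cauchy--Schwarz bounds the square of the integral in the statement by
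$$H\int_0^\infty e^{-2H^2(v-1)^2}(v-1)^2v^{-1+2\epsilon}\,dv\ll H^{-2}.$$
We also have $\|B_x\|\ll1$. So by (\ref{Aclose}), replacing $A_{\ell_x}$ by $A$ changes $Z(x)$ by $O(\eta)$. The term $\Phi_x(-v)$ then contributes $O(e^{-H^2})$. In $A(v)\overline{\Phi_x(v)}v^{it}$ the oscillating factors cancel, and (\ref{Phiclose}) gives
$$Z(x)=e(\xi+x\xi^2)\int_\R\omega(y)e^{-2\pi y^2}\,dy+O\big(\eta+e^{-H^2}\big).$$
The integral is a positive constant, so any sufficiently small $\eta$ will do.
\qed

\subsection{Unfolding}

Let $\rho(x)=1/(XZ(x))$ for $0\leq x\leq X$, and $\rho(x)=0$ otherwise. Then $\rho\ll1/X$ and $\int\rho(x)Z(x)\,dx=1$. Define $\psi$ on $G$ by
$$\psi([b,u]\ell_x)=u^{-1-it}V(u/N)\rho(x),$$
and by $\psi(g)=0$ if the lower right entry of $g$ is not positive. Put
$$P=\int_{\Gamma_\infty\backslash G}\phi(g)\overline{\Theta(g)}\psi(g)\,dg.$$

\begin{lem}\label{lemperiod}
We have $S(N)=P+O(N^{1/2+\epsilon}H^{-1})$.
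\end{lem}

\textit{Proof}: Insert (\ref{fourier}) and (\ref{thetafourier}). The integral over $0\leq b\leq1$ picks out $m=n^2$. Substituting $u=n/v$, we get
$$P=\int_0^X\rho(x)\int_0^\infty K_x(v)\,v^{-1}S(Nv)\,dv\,dx.$$
If $v^{-1}S(Nv)$ is replaced by $S(N)$, the right side becomes exactly $S(N)$. Moreover, for all $v>0$,
$$v^{-1}S(Nv)-S(N)\ll N^{1/2+\epsilon}|v-1|\,v^{-1/2+\epsilon}.$$
For $\frac12\leq v\leq2$ this follows from the mean value theorem applied to each term. For other $v$ it follows from the trivial bound $S(M)\ll M^{1/2+\epsilon}$, which holds for all $M>0$. Now apply Lemma \ref{lemlocal}.
\qed

\medskip
By Lemma \ref{lemtheta}(1), $\Theta(\gamma g)=\chi(\gamma,g)\Theta(g)$ for $\gamma\in\Gamma$, where
$$\chi(\gamma,g)=\nu(\gamma)\,\frac{j(\gamma,g\tau)^{1/2}j(g,\tau)^{1/2}}{j(\gamma g,\tau)^{1/2}}=\pm\nu(\gamma).$$
We have $\chi(\gamma,g)=1$ for $\gamma\in\Gamma_\infty$, and (\ref{mult}) implies $\chi(\gamma\gamma',g)=\chi(\gamma,\gamma'g)\chi(\gamma',g)$. The function $\psi$ is bounded and has compact support modulo $\Gamma_\infty$. Hence
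$$E(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{\chi(\gamma,g)}\,\psi(\gamma g)$$
is bounded, has compact support modulo $\Gamma$, and satisfies $E(\gamma g)=\chi(\gamma,g)E(g)$. Unfolding shows that $P=\int_{\Gamma\backslash G}\phi\overline\Theta E\,dg$. Therefore
\begin{equation}\label{cs}
|P|\leq\|\phi\Theta\|\,\|E\|,
\end{equation}
with norms in $L^2(\Gamma\backslash G,dg)$. It remains to estimate the two factors.

\section{Simplification of the Eisenstein Norm}

Unfolding again gives $\|E\|^2=\int_{\Gamma_\infty\backslash G}E\overline\psi\,dg$. Suppose that $\psi(g)\psi(\gamma g)\neq0$. As $\tau$ is purely imaginary, both $j(g,\tau)$ and $j(\gamma g,\tau)$ then have positive real part. The argument of their quotient $j(\gamma,g\tau)$ is thus the difference of their arguments, and so $\chi(\gamma,g)=\nu(\gamma)$.

The cosets in $\Gamma_\infty\backslash\Gamma$ correspond to the coprime pairs $(c,d)$ with $4p\mid c$. The pair $(0,-1)$ contributes nothing, and $(0,1)$ contributes
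$$\int_0^\infty|V(u/N)|^2\,\frac{du}u\int_\R|\rho(x)|^2\,dx\ll X^{-1}.$$
For $c\neq0$, the bottom row of $\gamma[b,u]\ell_x$ is $(u'x',u')$, where
$$u'=(cb+d)u,\qquad x'=x+\frac c{uu'}.$$
Summing over $d$ in a fixed class modulo $c$ extends the $b$-integral from $[0,1]$ to $\R$. We change variable from $b$ to $u'$ and arrive at
\begin{equation}\label{Eexpand}
\|E\|^2=O(X^{-1})+\sum_{c\neq0,\ 4p\mid c}\mathcal C(c)\,\mathcal I(c),
\end{equation}
where
\begin{align*}
\mathcal C(c)&=\frac1{|c|}\sum_{\substack{d\bmod c\\(d,c)=1}}\Big(\frac cd\Big)\varepsilon_d,\\
\mathcal I(c)&=\int_0^\infty\!\!\int_0^\infty\!\!\int_\R\Big(\frac u{u'}\Big)^{it}V\Big(\frac{u'}N\Big)\overline{V\Big(\frac uN\Big)}\,\rho\Big(x+\frac c{uu'}\Big)\overline{\rho(x)}\,dx\,\frac{du\,du'}{uu'}.
\end{align*}

\subsection{The Character Sum}

Clearly $|\mathcal C(c)|\leq1$. We claim that $\mathcal C(c)=0$ unless $p^2\mid c$. For $p=2$ there is nothing to prove. Suppose that $p$ is odd and divides $c$ exactly once. Write $c=p^*c'$ with $p^*=\pm p\equiv1\bmod4$, so that $4\mid c'$ and $p\nmid c'$. Then
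$$\Big(\frac cd\Big)\varepsilon_d=\Big(\frac dp\Big)\cdot\Big(\frac{c'}d\Big)\varepsilon_d,$$
and $(\frac{c'}d)\varepsilon_d$ depends only on $d\bmod c'$. By the Chinese remainder theorem, $\mathcal C(c)$ contains the factor $\sum_{d\bmod p}(\frac dp)=0$.

\subsection{The Integral}

Substituting $u=Ny$ and $u'=Nr/y$ gives
$$\mathcal I(c)=\int_1^4\Big(\int_\R\rho\Big(x+\frac c{N^2r}\Big)\overline{\rho(x)}\,dx\Big)\Big(\int_0^\infty y^{2it}V\Big(\frac ry\Big)\overline{V(y)}\,\frac{dy}y\Big)\frac{dr}{r^{1+it}}.$$
The $x$-integral is $O(X^{-1})$, and it vanishes unless $|c|\leq4N^2X$. Two integrations by parts show that the $y$-integral is $O(t^{-2})$.

So the sum in (\ref{Eexpand}) has at most $8N^2X/p^2$ non-zero terms, each of size $O(X^{-1}t^{-2})$. Since $X^{-1}\ll t^{4/3}$, we conclude that
\begin{equation}\label{Enorm}
\|E\|\ll t^{2/3}+\frac N{pt}.
\end{equation}

\section{Conclusion of the Proof}\label{secend}

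\begin{lem}\label{lemnorm}
We have $\|\phi\Theta\|^2\ll p^{1+\epsilon}$.
\end{lem}

\textit{Proof}: The set $\Omega=\{h\in G:h\tau=i\}$ is a right translate of $\mathrm{SO}(2)$. By the Iwasawa decomposition and the right invariance of $dg$, every $g$ is uniquely $[b,u]h$ with $h\in\Omega$, and $dg=u\,db\,du\,dh$, where $dh$ has total mass $2\pi$. Since $g\tau=b+i/u^2$, the region $0\leq b\leq1$, $0<u\leq2$ contains a fundamental domain for $\SL_2(\Z)\backslash G$. For $g$ in this region and any $\sigma\in\SL_2(\Z)$, Lemma \ref{lemtheta}(2) gives
$$|\Theta(\sigma g)|^2\ll\frac H{|j(g,\tau)|}=(\Im\,g\tau)^{1/2}=\frac1u.$$
As $\Gamma$ has index at most $6$ in $\Gamma_0(p)$, it follows that
$$\|\phi\Theta\|^2\ll\sum_{\sigma\in\Gamma_0(p)\backslash\SL_2(\Z)}\int_\Omega\int_0^2\int_0^1|\phi(\sigma[b,u]h)|^2\,db\,du\,dh.$$
For $\sigma$ we take the identity and the matrices $w[l,1]$ with $0\leq l<p$. By (\ref{fricke}),
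$$\phi(w[l,1][b,u]h)=\pm\phi\big([(l+b)/p,\,u\sqrt p]\,h\big).$$
We join up the $p$ intervals in $b$, apply Parseval's identity to (\ref{fourier}), and substitute $v=\sqrt{m/q}/u$. This gives
\begin{align*}
\|\phi\Theta\|^2&\ll\sum_{q\in\{1,p\}}q\int_\Omega\int_0^2\int_0^1|\phi([b,u\sqrt q]h)|^2\,db\,du\,dh\\
&=\sum_{q\in\{1,p\}}\sqrt q\int_\Omega\int_0^\infty|A_h(v)|^2\sum_{m\leq4qv^2}\frac{\lambda_f(m)^2}{m^{1/2}}\,\frac{dv}v\,dh.
\end{align*}
By Lemma \ref{lemrs} the sum over $m$ is $O(p^\epsilon\sqrt q\,v)$. By (\ref{unitary}), $\|A_h\|=\|A\|\ll1$. The lemma follows.
\qed

\medskip
Combining Lemma \ref{lemperiod}, (\ref{cs}), (\ref{Enorm}) and Lemma \ref{lemnorm}, we obtain
$$S(N)\ll p^{1/2+\epsilon}\Big(t^{2/3}+\frac N{pt}\Big)+\frac{N^{1/2+\epsilon}}{t^{1/3}}.$$
This is Theorem \ref{thm2}, and with (\ref{afe}) it completes the proof of Theorem \ref{thm1}.

\end{document}
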